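\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{Computing Minimal Polynomials by Spinning and Transposing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neunh\"offer and Praeger proved that, for large $n$, the minimal polynomial of
an $n\times n$ matrix over a finite field can be found by a Monte Carlo
algorithm with fewer than $7n^3$ field operations, apart from a polynomial
factorisation and the construction of random vectors. We give a short proof
that $6n^3+O(n^2)$ operations suffice, deterministically, over any field and
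without factorisation. The algorithm is a standard one for the characteristic
polynomial with two changes: each step transposes the matrix and prescribes
the next starting vector. The minimal polynomial is then the least common
multiple of the products of consecutive factors found. The proof rests on one
elementary lemma and uses no normal form.
\end{abstract}

\noindent\emph{Classification:} 15A21, 68W30.\\
\emph{Keywords:} minimal polynomial, order polynomial, deterministic
algorithm, duality.

\section{Introduction}

Let $M$ be an $n\times n$ matrix over a field $\F$, where $n\ge1$. The
polynomials $f$ with $f(M)=0$ form an ideal of $\F[x]$, and we wish to compute
its monic generator $\mu_M$, the minimal polynomial of $M$. Over finite fields
this task arises, for instance, in finding the orders of elements of matrix
groups.

With such applications in mind, Neunh\"offer and Praeger looked for an
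algorithm with classical arithmetic and an explicit bound on its cost. Their
main result \cite[Theorem~1.1]{NP} provides an algorithm which, for $\F=\F_q$
and $0<\varepsilon<1/2$, finds $\mu_M$ with probability at least
$1-\varepsilon$. If $\varepsilon$ is fixed and $n$ is large enough, it uses
fewer than $7n^3$ elementary field operations, in addition to factorising a
polynomial of degree $n$ and constructing at most $n$ random vectors. We
obtain this result, in the following stronger form, by replacing their
algorithm with one that is much easier to analyse.

\begin{Theo}\label{main}
Let $\F$ be any field and $M\in\F^{n\times n}$. The deterministic
Algorithm~\ref{algminpoly} returns the minimal polynomial of $M$ after at most
\[ 6n^3+44n^2+40n \]
elementary field operations, which is less than $7n^3$ for $n\ge45$. It
factorises no polynomial and constructs no random vector.
\end{Theo}

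The usual way to find the characteristic polynomial is to spin up a cyclic
subspace, pass to the quotient, and repeat. This yields factors
$p_1,\dots,p_k$, but it loses the information on how the cyclic pieces are
linked, and $\mu_M$ depends on these links. Our observation is that, in the
dual space, the link between a cyclic subspace and the quotient is recorded by
a single vector, of which only the order polynomial is needed. If we use this
vector to start the next step, then that polynomial is computed anyway. The
outcome is a sequence of factors for which
\begin{equation}\label{formula}
\mu_M=\lcm(p_1p_2,\;p_2p_3,\;\dots,\;p_{k-1}p_k,\;p_k).
\end{equation}

\subsection{Other algorithms and the sources of this one}

The proof in \cite{NP} spins up random vectors and factorises the resulting
polynomials. It uses the primary cyclic decomposition of $\F^n$ and two
probability estimates to show that a few of these vectors are likely to
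determine $\mu_M$. A separate procedure, which exploits the sparseness of a
conjugate of $M$, then recovers their order polynomials. Of these ingredients
we keep only the spinning. The deterministic variants in \cite{NP} cost
$O(n^4)$ in the worst case, as does the related algorithm of Augot and Camion
\cite[Section~4]{AC}.

The closest earlier work is that of Storjohann \cite{Stor98}, who computes the
Frobenius normal form deterministically with $O(n^3)$ field operations. So the
existence of a deterministic cubic algorithm is not new. He first transforms
$M$ to a `zigzag form', in which companion matrices alternate with transposed
companion matrices, and then finds the Smith normal form of an associated
polynomial matrix. The idea of alternating between a matrix and its transpose
is taken from that work, and our $p_i$ play the part of his diagonal blocks.
What we add is the recurrence in Lemma~\ref{key} and its consequence
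(\ref{formula}), for which we know no earlier reference. They dispense with
both the construction of the zigzag form and the Smith form computation.

Two further ingredients are borrowed. Spinning a vector and recursing on the
matrix $A_{22}-A_{21}R$ of Algorithm~\ref{algreduce} is the LU-Krylov method
for the characteristic polynomial of Dumas, Pernet and Wan
\cite[Section~2.2]{DPW}. The column vector $c$ in Lemma~\ref{key} comes from
the duality proof of the rational canonical form; see Jacob \cite{Jacob} and
Geck \cite{Geck}. There one first needs a vector $v$ whose order polynomial is
the whole minimal polynomial, whereas here $v$ is arbitrary.

Wiedemann's method of random projections \cite{Wied} is also simple. For a
dense matrix, however, each trial has cubic cost, and over a fixed field the
number of trials grows as $\varepsilon$ decreases, so plain repetition does
not give the bound $7n^3$. Asymptotically faster and more elaborate
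algorithms, based on fast matrix multiplication, are given in
\cite{Eb,Gie,Stor01}.

\subsection{Outline of the paper}

Section~\ref{notation} fixes notation, and Section~\ref{basic} bounds the cost
of a least common multiple. Section~\ref{ordpoly} recalls how order
polynomials are computed and proves the lemma on which everything depends.
Theorem~\ref{main} is proved in Section~\ref{minpoly}, and
Section~\ref{practice} contains an example and some practical comments. None
of the results cited above is used in the proofs.

\section{Notation}\label{notation}

As in \cite{NP}, the cost of an algorithm is the number of \emph{elementary
field operations} it performs, that is, of additions, subtractions,
multiplications and divisions in $\F$. Elements of $\F^m$ are rows, elements
of $\F^{m\times1}$ are columns, and $v_i$ is the $i$-th entry of a vector $v$.
Multiplying an $m\times m$ matrix by a row or a column costs at most $2m^2-m$.

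Let $A\in\F^{m\times m}$. The \emph{order polynomial} $\ord_A(v)$ of a row $v$
is the monic generator of the ideal $\{f\in\F[x]\mid vf(A)=0\}$. For a column
$u$ we define $\ord_A(u)$ in the same way by the condition $f(A)u=0$. If $U$
is an $A$-invariant space of columns, $\mu_{A,U}$ is the minimal polynomial of
the action of $A$ on $U$. Transposition gives
\begin{equation}\label{transpose}
\mu_A=\mu_{A^\T}\qquad\text{and}\qquad \ord_A(u)=\ord_{A^\T}(u^\T).
\end{equation}
We allow $m=0$. The empty matrix has minimal polynomial $1$, and a zero vector
has order polynomial $1$. Greatest common divisors and least common multiples
are monic.

\section{A complexity bound for polynomial arithmetic}\label{basic}

A crude estimate for the schoolbook methods is enough.

\begin{Prop}[Cost of a least common multiple]\label{proplcm}
Let $f,g,p\in\F[x]$ be monic, with $\deg f\le n$ and $b:=\deg(gp)\le n$. Then
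$\lcm(f,gp)$ can be computed at a cost of at most $10(n+1)(b+1)$.
\end{Prop}

\begin{proof}
Compute $h:=gp$ and then $f\cdot(h/\gcd(f,h))$. The two multiplications and
the division cost at most $2(n+1)(b+1)$ each. Euclid's algorithm repeatedly
cancels the leading term of one polynomial using the other, which has degree
at most $b$. Each cancellation costs at most $2b+1$, and each but the last
lowers the sum of the two degrees, so there are at most $2n+1$ of them.
Including the normalisation of its leading coefficient, the gcd therefore
costs at most $(2n+2)(2b+1)\le4(n+1)(b+1)$.
\end{proof}

\section{Order polynomials}\label{ordpoly}

To find $\ord_A(v)$ one applies Gauss--Jordan elimination to
$v,vA,vA^2,\dots$ until a zero row appears. This standard procedure is
written out as Algorithm~\ref{algspin} so that we can count its operations.
With each row $w$ it stores a polynomial $h$ such that $w=vh(A)$. After $d$
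rows it holds pairs $(w^{(i)},h^{(i)})$ and distinct pivot positions $l_i$
satisfying
\begin{equation}\label{echelon}
w^{(i)}=vh^{(i)}(A),\qquad \deg h^{(i)}<d,\qquad
w^{(i)}_{l_j}=\delta_{ij}\qquad(1\le i,j\le d).
\end{equation}

\begin{algorithm}[ht]
\caption{\quad\textsc{Spin}}\label{algspin}
\begin{algorithmic}
\STATE \textbf{Input:} $A\in\F^{m\times m}$ and a non-zero $v\in\F^m$.
\STATE \textbf{Output:} $p=\ord_A(v)$, of degree $d$, and
  $(w^{(i)},h^{(i)},l_i)_{1\le i\le d}$ satisfying (\ref{echelon}).
\smallskip
\STATE $d:=0$;\quad $y:=v$
\LOOP
  \STATE $(w,h):=(y,x^d)-\sum_{i=1}^d y_{l_i}\,(w^{(i)},h^{(i)})$
  \STATE \textbf{if} $w=0$ \textbf{then return} $h$ and
     $(w^{(i)},h^{(i)},l_i)_{1\le i\le d}$
  \STATE $l:=$ the first position with $w_l\ne0$;\quad $(w,h):=(w,h)/w_l$
  \STATE $(w^{(i)},h^{(i)}):=(w^{(i)},h^{(i)})-w^{(i)}_l\,(w,h)$
     \quad for $1\le i\le d$
  \STATE $d:=d+1$;\quad $(w^{(d)},h^{(d)},l_d):=(w,h,l)$;\quad $y:=yA$
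\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algspin}]
\label{propspin}
\textsc{Spin} returns the stated output at a cost of at most
$d(2m^2-m)+(2d^2+d)(m+1)$.
\end{Prop}

\begin{proof}
Each pass preserves (\ref{echelon}) and the equation $y=vA^d$. By
(\ref{echelon}), the span of $v,\dots,vA^{d-1}$ contains $d$ independent rows.
Hence $d\le m$, so the loop ends, and no non-zero polynomial of degree less
than $d$ annihilates $v$. When $w=0$, the monic polynomial $h$ of degree $d$
annihilates $v$, and so $h=\ord_A(v)$.

In a pass that starts with $j$ pivots, the results in these $j$ positions are
known in advance. An operation on a pair therefore involves only $m-j$ vector
entries and at most $j+1$ coefficients. So subtracting a multiple of one pair
from another costs at most $2(m+1)$, and dividing a pair by a scalar costs at
most $m+1$. In all there are $\sum_{j=0}^{d-1}2j+d=d^2$ such subtractions, $d$
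such divisions, and $d$ products $yA$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lem}[A recurrence for the minimal polynomial]\label{key}
Let $A\in\F^{m\times m}$ and $0\ne v\in\F^m$, and put $p:=\ord_A(v)$ and
$d:=\deg p$. Let $c$ be a column with
\begin{equation}\label{dual}
vA^ic=0\quad(0\le i<d-1)\qquad\text{and}\qquad vA^{d-1}c=1.
\end{equation}
Then $U:=\{u\in\F^{m\times1}\mid vA^iu=0\text{ for all }i\ge0\}$ is
$A$-invariant, contains $p(A)c$, and
\[ \mu_A=\lcm\bigl(\,p\cdot\ord_A(p(A)c),\ \mu_{A,U}\,\bigr). \]
\end{Lem}

\begin{proof}
Clearly $AU\subseteq U$, and $p(A)c\in U$ because $vp(A)=0$. The rows $vA^i$
span a space of dimension $d$, so $U$ has codimension $d$. If $h\neq0$ has
degree $e<d$, then by (\ref{dual}) the scalar $vA^{d-1-e}h(A)c$ is the leading
coefficient of $h$. Thus
\begin{equation}\label{outside}
h(A)c\notin U\qquad\text{whenever $h\ne0$ and $\deg h<d$.}
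\end{equation}
It follows that $c,Ac,\dots,A^{d-1}c$ and $U$ together span $\F^{m\times1}$.
Therefore $\mu_A=\lcm(\ord_A(c),\mu_{A,U})$.

Now write any polynomial as $f=ap+h$ with $\deg h<d$. Since
$a(A)p(A)c\in U$, we see from (\ref{outside}) that $f(A)c=0$ if and only if
$h=0$ and $a(A)p(A)c=0$. Hence $\ord_A(c)=p\cdot\ord_A(p(A)c)$.
\end{proof}

\section{Computing minimal polynomials}\label{minpoly}

Both $U$ and a suitable $c$ can be read off from the output of \textsc{Spin}.
Algorithm~\ref{algreduce} does this. It then transposes, so that $p(A)c$
becomes a row which can be spun in its turn.

\begin{algorithm}[ht]
\caption{\quad\textsc{Reduce}}\label{algreduce}
\begin{algorithmic}
\STATE \textbf{Input:} $A\in\F^{m\times m}$ and $v\in\F^m$, where $m\ge1$.
\STATE \textbf{Output:} $(p,A',v')$ as in Proposition~\ref{propreduce}.
\smallskip
\STATE \textbf{if} $v=0$ \textbf{then return} $(1,\,A,\,(1,0,\dots,0))$
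\STATE $\bigl(p,(w^{(i)},h^{(i)},l_i)_{1\le i\le d}\bigr):=\textsc{Spin}(A,v)$
\STATE renumber the coordinates (in $A$, $v$ and the $w^{(i)}$) so that
   $l_i=i$ for $1\le i\le d$
\STATE let $[\,I_d\ \ R\,]$ be the matrix with rows $w^{(1)},\dots,w^{(d)}$
\STATE let $[\,A_{21}\ \ A_{22}\,]$ be the last $m-d$ rows of $A$, where
   $A_{21}$ has $d$ columns
\STATE $B:=A_{22}-A_{21}R$
\STATE $c:=(c_1,\dots,c_d,0,\dots,0)^\T$, where $c_i$ is the coefficient of
   $x^{d-1}$ in $h^{(i)}$
\STATE $z:=$ the last $m-d$ entries of $p(A)c$, computed by Horner's rule
\STATE \textbf{return} $(p,B^\T,z^\T)$
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algreduce}]
\label{propreduce}
\textsc{Reduce} returns $p=\ord_A(v)$, of degree $d$ say, a square matrix $A'$
of size $m-d$, and a row $v'\in\F^{m-d}$, such that
\begin{equation}\label{step}
\mu_A=\lcm\bigl(\,p\cdot\ord_{A'}(v'),\ \mu_{A'}\,\bigr).
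\end{equation}
Its cost is at most $d(6m^2+4m)$.
\end{Prop}

\begin{proof}
If $v=0$, no arithmetic is done, and (\ref{step}) holds because every order
polynomial divides $\mu_A$. So let $v\ne0$. Renumbering the coordinates
conjugates $A$ by a permutation matrix. This changes neither $\mu_A$ nor $p$,
and needs no field operations.

By (\ref{echelon}), the $h^{(i)}$ form a basis of the polynomials of degree
less than $d$, and $vh^{(i)}(A)c=w^{(i)}c=c_i$. By linearity, $vh(A)c$ is the
coefficient of $x^{d-1}$ in $h$ whenever $\deg h<d$. Thus $c$ satisfies
(\ref{dual}).

The $w^{(i)}$ span the same space as the rows $vA^i$, so the space $U$ of
Lemma~\ref{key} is the kernel of $[\,I_d\ \ R\,]$. It consists of the columns
$u=\left[\begin{smallmatrix}-Rt\\ t\end{smallmatrix}\right]$ with
$t\in\F^{(m-d)\times1}$, and the last $m-d$ entries of $Au$ form the column
$Bt$. The isomorphism $u\mapsto t$ therefore carries the action of $A$ on $U$
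to that of $B$, and it carries $p(A)c$ to $z$. Hence $\mu_{A,U}=\mu_B$ and
$\ord_A(p(A)c)=\ord_B(z)$, and (\ref{step}) follows from Lemma~\ref{key} and
(\ref{transpose}).

Horner's rule starts from $u=c$ and performs $d$ updates $u:=Au+\alpha c$,
where $\alpha$ is a coefficient of $p$. This costs at most $d(2m^2+m)$.
Forming $B$ costs at most $2d(m-d)^2\le2dm(m-d)$. With
Proposition~\ref{propspin}, the total is at most
\[ 4dm^2+(2d^2+d)(m+1)+2dm(m-d)=6dm^2+d(2d+m+1)\le d(6m^2+4m).\qedhere \]
\end{proof}

The main algorithm calls \textsc{Reduce} until nothing is left of the matrix.

\begin{algorithm}[ht]
\caption{\quad\textsc{MinPoly}}\label{algminpoly}
\begin{algorithmic}
\STATE \textbf{Input:} $M\in\F^{n\times n}$, where $n\ge1$.
\STATE \textbf{Output:} $\mu_M$.
\smallskip
\STATE $A:=M$;\quad $v:=(1,0,\dots,0)$;\quad $f:=1$;\quad $g:=1$
\WHILE{$A$ is not the empty matrix}
  \STATE $(p,A,v):=\textsc{Reduce}(A,v)$
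  \STATE $f:=\lcm(f,gp)$;\quad $g:=p$
\ENDWHILE
\STATE \textbf{return} $f$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(A^{(i)},v^{(i)})$ be the value of $(A,v)$ after $i-1$ calls of
\textsc{Reduce}, and put $p_i:=\ord_{A^{(i)}}(v^{(i)})$ and $d_i:=\deg p_i$.
The $i$-th call returns $p_i$ and lowers the size of $A$ by $d_i$. A call with
$d_i=0$ returns a non-zero vector, so that $d_{i+1}>0$. Hence the loop ends
after $k\le2n$ calls, and $d_1+\dots+d_k=n$.

Since $A^{(k+1)}$ is empty, $\mu_{A^{(k+1)}}=p_{k+1}=1$. By (\ref{step}),
\[ \mu_{A^{(i)}}=\lcm(p_ip_{i+1},\ \mu_{A^{(i+1)}})\qquad(1\le i\le k), \]
and these equations combine to give (\ref{formula}). With $p_0:=1$ and
$d_0:=0$, the algorithm returns $\lcm(p_0p_1,\dots,p_{k-1}p_k)$. This is the
same polynomial, because $p_0p_1$ divides $p_1p_2$ and $p_kp_{k+1}$ divides
$p_{k-1}p_k$.

By Proposition~\ref{propreduce}, the calls of \textsc{Reduce} cost at most
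$\sum_i d_i(6n^2+4n)=6n^3+4n^2$. Whenever $\lcm(f,gp)$ is formed, both $f$ and
$gp$ divide $p_1\cdots p_k$, so their degrees are at most $n$. By
Proposition~\ref{proplcm}, the least common multiples cost at most
\[ 10(n+1)\sum_{i=1}^k(d_{i-1}+d_i+1)\le10(n+1)(2n+k)\le40n(n+1). \]
The sum of the two bounds is $6n^3+44n^2+40n$, and $44n+40<n^2$ for $n\ge45$.
\end{proof}

\begin{remark}
The algorithm of \cite{NP} delivers $\mu_M$ as a product of irreducibles. If
that form is wanted, it suffices to factorise our output, which has degree at
most $n$. The bound in \cite{NP} already allows for this.
\end{remark}

\section{The algorithm in practice}\label{practice}

A small example shows the purpose of the transposition. The matrices
\[
M_1=\begin{bmatrix}0&0&0\\1&0&0\\0&1&0\end{bmatrix}\qquad\text{and}\qquad
M_2=\begin{bmatrix}0&0&0\\1&0&1\\0&0&0\end{bmatrix}
\]
both give $p_1=x$ and $z=(1,0)^\T$ in the first step, and their matrices $B$
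are transposes of each other. For $M_1$ the algorithm continues with $p_2=x^2$
and returns $x^3$. For $M_2$ it continues with $p_2=p_3=x$ and returns $x^2$.
Had \textsc{Reduce} returned $B$ in place of $B^\T$, the two answers would
have been interchanged, and both would be wrong.

Like the algorithm of \cite{NP}, ours uses classical arithmetic and needs no
extension of $\F$. Neunh\"offer and Praeger also prefer row operations to
column operations, since matrices over small fields are stored as compressed
rows. This preference is not part of their theorem, and we meet it only in
part. All our eliminations are row operations, and $p(A)c$ can be computed as
the row $c^\T p(A^\T)$, but permuting and transposing move $O(m^2)$ entries in
each call, hence $O(n^3)$ in all. The algorithm has not been implemented, and
we make no claim about actual running times.

\end{document}
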